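# Limits to the trade-off between first-order coherence and entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much entanglement two bosonic modes, with $n$ photons per mode on average, must give up to show interference fringes of visibility $V$. The loss is measured from the largest entanglement allowed by the energy. For Gaussian states, which include those of a linearized nano-mechanical cavity, we obtain the minimal loss in closed form. We then treat arbitrary quantum states, for which the loss is always positive but can be far smaller. At the onset of coherence it is exactly $(2n+1)^2$ times smaller than the Gaussian loss. At fixed $0<V<1$ it is of order $1/n^2$, whereas the Gaussian loss tends to a positive constant. At $V=1$ it is asymptotically below a quarter of an ebit, whereas the Gaussian loss diverges. For large $n$ the loss vanishes if and only if the photon number at the dark port of the interferometer diverges.

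## I. Introduction

The twin beams of parametric down-conversion are strongly entangled but show no first-order interference [1]. Sun, Li and Ficek [2] examined this contrast in a nano-mechanical cavity containing an optical lattice. From a series of Gaussian steady states they concluded that mutual coherence is paid for with entanglement. The interplay of the two properties has since been studied in other linear systems [3,4], and quantitative relations are known for two qubits [5].

For bosonic modes, most of what is known concerns Gaussian states. The entanglement that passive optics can extract from them was found in Ref. [6]. Reference [7] characterizes their entanglement in the presence of coherence when the marginals are thermal, and Ref. [8] shows that they are the least entangled two-mode states with given second moments. For arbitrary states the largest entanglement at given energy is known [9,10], but that bound does not involve coherence. Perfect visibility corresponds to mixing one field with the vacuum on a balanced beam splitter [11]. The Fock and squeezed inputs analyzed in Ref. [10] then reach only half of the energy bound.

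Our aim is to turn the observation of Ref. [2] into quantitative limits that hold for every two-mode state, however it is prepared. The Gaussian limit follows from the standard structure of Gaussian states [6,12] and serves as a benchmark. The main results are the limits for arbitrary states, which to our knowledge are new. They confirm that the trade-off is universal, and show that for bright fields almost all of it is due to the Gaussian assumption.

The analysis near $V=1$ adapts several known ideas. These are the grid states of Gottesman, Kitaev and Preskill [13], the Zak transform and the Balian–Low theorem [14], the quantitative forms of that theorem [15] (see also Ref. [16]), and the winding-number obstruction for almost commuting unitaries [17].

Section II defines the problem and states the results. Gaussian fields are treated in Sec. III. Section IV deals with weak and partial coherence of arbitrary fields, and Sec. V with nearly perfect coherence. We comment on experiments in Sec. VI and conclude in Sec. VII.

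## II. The model

Consider two modes $a,b$ with number operators $N_a,N_b$ and finite mean occupations $n_a,n_b$. The mean photon number and the fringe visibility are

$$n=\tfrac12(n_a+n_b),\qquad V=|\langle a^\dagger b\rangle|/n. \tag{1}$$

The degree of coherence used in Ref. [2] is $|\gamma|=|\langle a^\dagger b\rangle|/\sqrt{n_an_b}\ge V$, with equality for equal intensities. We choose the phase of $b$ so that $\langle a^\dagger b\rangle\ge0$. The bright and dark modes are then $a_\pm=(a\pm b)/\sqrt2$, and the dark mode contains

$$\mu=n(1-V) \tag{2}$$

photons on average.

For a pure state, the entanglement $E$ is the entropy of either reduced state $\rho_a,\rho_b$, with natural logarithms. For a mixed state we use the entanglement of formation $E_F$, the infimum of the average of $E$ over pure-state decompositions. It obeys [9,10]

$$E_F\le g(n)=(n+1)\ln(n+1)-n\ln n, \tag{3}$$

with equality for the two-mode squeezed vacuum, which has $V=0$. We define the entanglement loss

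$$\Delta(n,V)=g(n)-\sup E_F, \tag{4}$$

where the supremum runs over all states with mean photon number $n$ and visibility at least $V$. Restricting it to Gaussian states and their mixtures defines $\Delta_G(n,V)$. Both functions are nondecreasing in $V$.

Put $\beta=\ln(1+1/n)$, and let $c,C$ denote positive absolute constants that may change from line to line. We shall prove four statements.

*(i) Gaussian fields.* For all $n$ and $V$,

$$\Delta_G=g(n)-g\Big(\tfrac12\Big[\sqrt{(n+1)^2-n^2V^2}+n\sqrt{1-V^2}-1\Big]\Big). \tag{5}$$

*(ii) Onset of coherence.* For every $n>0$,

$$\lim_{V\to0}\frac{\Delta}{V^2}=\frac{\beta n}{4(n+1)(2n+1)}=\frac1{(2n+1)^2}\lim_{V\to0}\frac{\Delta_G}{V^2}. \tag{6}$$

*(iii) Fixed visibility.* We have

$$\Delta\ge\frac{cV^2}{n^2\ln(e/V)},\qquad \limsup_{n\to\infty}n^2\Delta\le\frac1{8(1-V)^2}. \tag{7}$$

The first inequality holds for $n\ge1$ and $0<V\le1$, and the second for fixed $V<1$.

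*(iv) Nearly perfect coherence.* For $n\ge1$ and $V\ge\frac12$,

$$e^{-C(1+\mu)}\le\Delta\le C\Big(e^{-4\mu}+\frac{1+\mu}{n}\Big), \tag{8}$$

$$\Delta(n,1)\le0.166+C/n. \tag{9}$$

Every state used for an upper bound is pure and has $n_a=n_b$. The results therefore also hold for the degree of coherence at equal intensities. They also hold for any entanglement measure that is at most $E_F$ and equals $E$ on pure states.

For the lower bounds, let $\tau=\sum_j\tau_j|j\rangle\langle j|$, with $\tau_j=e^{-\beta j}/(n+1)$, be the thermal state of mean $n$. For a pure state $\psi=\sum_{jk}\Psi_{jk}|j,k\rangle$ of any finite energy, define

$$\delta=\tfrac12\big[S(\rho_a\|\tau)+S(\rho_b\|\tau)\big]=\tfrac\beta2\langle N_a+N_b\rangle+\ln(n+1)-E, \tag{10}$$

where $S(\cdot\|\cdot)$ is the relative entropy. Note that $\rho_a=\Psi\Psi^\dagger$ and $\rho_b^T=\Psi^\dagger\Psi$.

For a mixed state with mean photon number $n$, the average of $\delta$ over its spectral decomposition is at most $g(n)-E_F$. Any pure-state bound on expectation values by a concave increasing function of $\delta$ therefore extends to mixed states, with $g(n)-E_F$ in place of $\delta$.

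We shall also use

$$\|\sqrt\rho-\sqrt\tau\|_2^2\le-2\ln\mathrm{Tr}\sqrt\rho\sqrt\tau\le S(\rho\|\tau), \tag{11}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm and the last step is Jensen's inequality.

## III. Gaussian fields

Let $\Gamma$ be the $2\times2$ coherence matrix, with diagonal entries $n_a,n_b$ and off-diagonal entry $\langle a^\dagger b\rangle$.

A centered pure Gaussian state is obtained by passively mixing two squeezed vacua with parameters $r_\pm\ge0$ [12]. The eigenvalues of $\Gamma$ are then $\sinh^2r_\pm$. In vacuum units, mode $a$ has covariance matrix $\sigma=T\sigma_++(1-T)\sigma_-$, where $0\le T\le1$ and $\sigma_\pm$ has eigenvalues $e^{2r_\pm},e^{-2r_\pm}$. Since $\mathrm{Tr}\,\sigma_+\sigma_-^{-1}\le2\cosh(2r_++2r_-)$,

$$\det\sigma=T^2+(1-T)^2+T(1-T)\,\mathrm{Tr}\,\sigma_+\sigma_-^{-1}\le\cosh^2(r_++r_-).$$

The entanglement is $g(\frac12[\sqrt{\det\sigma}-1])$, and so

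$$E_F\le g\Big(\tfrac12\Big[\sqrt{\det(1+\Gamma)}+\sqrt{\det\Gamma}-1\Big]\Big). \tag{12}$$

The function $\sqrt{\det}$ is increasing and concave on positive $2\times2$ matrices, so the right-hand side is increasing and concave in $\Gamma$. Displacing a centered state only increases $\Gamma$. Equation (12) therefore holds for all mixtures of pure Gaussian states, which include all Gaussian states.

Now $\det(1+\Gamma)=1+2n+\det\Gamma$ and $\det\Gamma=n_an_b(1-|\gamma|^2)\le n^2(1-V^2)$. All the inequalities become equalities when $a_\pm$ are vacua squeezed in orthogonal quadratures, with $\sinh^2r_\pm=n(1\pm V)$. This proves Eq. (5).

Expanding Eq. (5) gives the benchmarks for the three regimes:

- As $V\to0$, $\Delta_G\sim\beta n(2n+1)V^2/[4(n+1)]$.
- As $n\to\infty$ at fixed $V<1$, $\Delta_G\to-\frac12\ln(1-V^2)$.
- As $n\to\infty$ at fixed $\mu$, $\Delta_G=\frac12\ln n+O(1)$.

## IV. Weak and partial coherence

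### A. Constraints on the photon statistics

Interference requires fluctuations of $N_a-N_b$, and we first show that these cost entanglement. Let $Q$ project on $N_a\ne N_b$, and put $w=\langle Q\rangle$.

Write the Schmidt decomposition $\psi=\sum_i\sqrt{p_i}|u_i,v_i\rangle$ and let $G=\frac12(\tau\otimes1+1\otimes\tau)$. The compression of $G$ to the span of the vectors $|u_i,v_i\rangle$ is diagonal. Its entries $q_i=\frac12(\langle u_i|\tau|u_i\rangle+\langle v_i|\tau|v_i\rangle)$ satisfy $\sum_iq_i\le1$. Operator concavity of the logarithm gives

$$\langle\ln G\rangle\le\sum_ip_i\ln q_i\le\sum_ip_i\ln p_i=-E.$$

On the other hand,

$$-\ln G=\tfrac\beta2(N_a+N_b)+\ln(n+1)-\ln\cosh\tfrac\beta2(N_a-N_b).$$

Comparing with Eq. (10), we obtain

$$\delta\ge\big\langle\ln\cosh\tfrac\beta2(N_a-N_b)\big\rangle\ge w\ln\cosh\tfrac\beta2. \tag{13}$$

We also need to control large photon numbers. For an integer $m\ge0$, take $H=\frac\beta2(N-m)_+$, where $N$ is the number operator of one mode and the subscript denotes the positive part. Then $\mathrm{Tr}\,\tau e^H=1+e^{-\beta(m+1/2)}$. Applying the Gibbs inequality $\mathrm{Tr}\rho H\le S(\rho\|\tau)+\ln\mathrm{Tr}\,\tau e^H$ to both modes gives

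$$\langle(N_a-m)_++(N_b-m)_+\rangle\le\frac4\beta\big(\delta+e^{-\beta m}\big). \tag{14}$$

### B. Fixed visibility

The operator $a^\dagger b$ changes $N_a-N_b$ by two, so $a^\dagger b=Qa^\dagger b+(1-Q)a^\dagger bQ$. For any state with mean photon number $n$, the Cauchy–Schwarz inequality gives

$$nV\le\sqrt{\langle QN_a\rangle n_b}+\sqrt{n_a\langle QN_b\rangle}\le\sqrt{2n\langle Q(N_a+N_b)\rangle}.$$

We have $QN_a\le mQ+(N_a-m)_+$, and likewise for $b$. Equations (13) and (14) then imply

$$\frac{nV^2}2\le\frac{2m\Delta}{\ln\cosh(\beta/2)}+\frac4\beta\big(\Delta+e^{-\beta m}\big). \tag{15}$$

For $n\ge1$ we have $1/(2n)\le\beta\le1/n$. The choice $m=\lceil\beta^{-1}\ln(32/V^2)\rceil$ makes $(4/\beta)e^{-\beta m}\le nV^2/4$. Hence $nV^2/4\le Cn^3\ln(e/V)\,\Delta$, which is the first part of Eq. (7).

For the second part, divide the Fock ladder into blocks of length $L$ and reverse each block in one of the modes:

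$$|\psi_L\rangle=\sum_{m\ge0}\sqrt{\frac{P_m}L}\sum_{k=0}^{L-1}|mL+k,\ mL+L-1-k\rangle. \tag{16}$$

Here $P_m$ is the thermal distribution with mean $\nu$, fixed by $L(\nu+\frac12)=n+\frac12$. Then $n_a=n_b=n$ and $E=\ln L+g(\nu)$. From $g(y-\frac12)=1+\ln y-1/(24y^2)+O(y^{-4})$ we find, at fixed $L$,

$$g(n)-E=\frac{L^2-1}{24(n+\frac12)^2}+O(n^{-4}).$$

The coherence of this state is

$$\langle a^\dagger b\rangle=\sum_m\frac{P_m}L\sum_{k=0}^{L-2}\sqrt{(mL+k+1)(mL+L-1-k)}\ge(L-1)\nu .$$

Its visibility is thus at least $1-1/L-O(1/n)$. For $L=\lfloor(1-V)^{-1}\rfloor+1$ this exceeds $V$ at large $n$. Since $L^2-1\le3(1-V)^{-2}$, Eq. (7) follows.

### C. Onset of coherence

In this subsection $n$ is fixed, and error terms may depend on it. Define

$$J=|\langle a^\dagger b\rangle|,\qquad K=\frac{4n(n+1)(2n+1)}\beta,\qquad y_j=|\Psi_{j+1,j-1}|+|\Psi_{j-1,j+1}|.$$

We show that $J^2\le(K+o(1))\delta$, uniformly over pure states as $\delta\to0$. By Eq. (13), $\sum_jy_j^2\le2w=O(\delta)$.

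Take $m=\lceil\delta^{-1/4}\rceil$. The operator $a^\dagger b$ conserves $N_a+N_b$, and its expectation in any vector is bounded by that of $(N_a+N_b)/2$. We split $J$ into three contributions.

- The sectors with $N_a+N_b>4m$ contribute $O(\delta)$, by Eq. (14).
- In the other sectors, $Qa^\dagger bQ$ contributes at most $2mw=O(\delta^{3/4})$.
- The remaining terms contribute at most $\sum_{j\le2m}\sqrt{j(j+1)}\,|\Psi_{jj}|\,y_j$.

In the last sum $|\Psi_{jj}|^2\le(\rho_a)_{jj}$. Equation (11), applied to the diagonal part of $\rho_a$, gives $\sum_j(\sqrt{(\rho_a)_{jj}}-\sqrt{\tau_j})^2\le2\delta$. Replacing $|\Psi_{jj}|$ by $\sqrt{\tau_j}$ therefore costs at most $O(m\delta)$, and

$$J\le\sum_{j\ge1}\sqrt{j(j+1)\tau_j}\,y_j+O(\delta^{3/4}). \tag{17}$$

Next fix $j_0$ and merge all levels above $j_0+1$ into a single level, discarding its coherences with the others. This operation cannot increase the relative entropy. For $\rho=\rho_a$ or $\rho_b$, Eq. (11) gives $\rho-\tau=O(\sqrt\delta)$ in trace norm. The second-order expansion of the finite-dimensional relative entropy yields

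$$S(\rho\|\tau)\ge\sum_{k<l\le j_0+1}|\rho_{kl}|^2\,\frac{\ln\tau_k-\ln\tau_l}{\tau_k-\tau_l}-O(\delta^{3/2}).$$

The off-diagonal entries of $\Psi$ have total weight $w=O(\delta)$, so $\Psi_{kk}=e^{i\theta_k}\sqrt{\tau_k}+O(\sqrt\delta)$ for some phases $\theta_k$. With $z=e^{-i\theta_l}\Psi_{kl}$ and $z'=e^{i\theta_k}\Psi_{lk}^*$,

$$|(\rho_a)_{kl}|=|\sqrt{\tau_l}\,z+\sqrt{\tau_k}\,z'|+O(\delta),$$

$$|(\rho_b)_{kl}|=|\sqrt{\tau_k}\,z+\sqrt{\tau_l}\,z'|+O(\delta).$$

Up to $O(\delta^{3/2})$, the sum of their squares is at least $(\sqrt{\tau_k}-\sqrt{\tau_l})^2(|z|^2+|z'|^2)$. For $l=k+2$,

$$(\sqrt{\tau_k}-\sqrt{\tau_l})^2\,\frac{\ln\tau_k-\ln\tau_l}{\tau_k-\tau_l}=2\beta\tanh\frac\beta2=\frac{2\beta}{2n+1}.$$

Adding the two relative entropies and keeping only these terms, we obtain

$$\sum_{j\le j_0}y_j^2\le\frac{2(2n+1)}\beta\,\delta+O(\delta^{3/2}), \tag{18}$$

where the error may depend on $j_0$.

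We apply the Cauchy–Schwarz inequality to Eq. (17), separately for $j\le j_0$ and $j>j_0$, and use $\sum_jj(j+1)\tau_j=2n(n+1)$. Letting first $\delta\to0$ and then $j_0\to\infty$ proves $J^2\le(K+o(1))\delta$.

For arbitrary $\delta$, Eq. (14) with $m=0$ gives $J\le2(1+\delta)/\beta$. Hence for each $\eta>0$ there is a constant $C_\eta$ such that $J\le\sqrt{(K+\eta)\delta}+C_\eta\delta$ for all pure states. This bound is concave in $\delta$, so it extends to mixed states and gives $\liminf_{V\to0}\Delta/V^2\ge n^2/K$.

To reach the bound, give a two-mode squeezed vacuum a Kerr phase, and squeeze the two parity sectors of each mode in opposite directions:

$$|\psi\rangle=(R\otimes R)\sum_ji^{j^2}\sqrt{\tau'_j}\,|j,j\rangle,\qquad R=e^{\frac{ir}2(-1)^N(a^2+a^{\dagger2})}. \tag{19}$$

The thermal state $\tau'$ has mean $n'$, fixed by $n=n'+(2n'+1)\sinh^2r$. Since $R$ acts locally, $E=g(n')$, and so $g(n)-E=\beta(2n+1)r^2+O(r^4)$.

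The state is a finite superposition of Gaussian states, so its moments are smooth in $r$. To first order,

$$\Psi_{j\pm1,j\mp1}=r\cosh(\beta/2)\sqrt{j(j+1)}\,\Psi_{jj}.$$

This gives $J=2r(2n+1)\sqrt{n(n+1)}+o(r)$. Thus $J^2/[g(n)-E]\to K$, which completes the proof of Eq. (6).

## V. Nearly perfect coherence

The lower bound (7) tends to zero with $n$ even at $V=1$. A second obstruction appears when the dark mode is only weakly populated.

### A. A winding-number obstruction

Let $x_-,p_-$ be the quadratures of $a_-$, and put $\epsilon=\sqrt\delta+n^{-1/2}$. We shall show that there is an absolute constant $s_1>0$ such that every pure state satisfies

$$s^2\le C\big[\langle\sin^4sx_-+\sin^4sp_-\rangle+\epsilon\big],\qquad0<s\le s_1. \tag{20}$$

We may assume $\epsilon\le1$ and $s\le1$. We may also assume that $\Psi$ has finite rank, by truncating in the Fock basis, because entropy is continuous on sets of bounded energy [18].

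Then $\Psi=\sqrt{\rho_a}\,U=U\sqrt{\rho_b^T}$ with $U$ unitary. By Eq. (11),

$$\|\Psi-\sqrt\tau\,U\|_2\le\sqrt{2\delta},\qquad\|\Psi-U\sqrt\tau\|_2\le\sqrt{2\delta}. \tag{21}$$

For the displacement operator $D(\alpha)$, a Gaussian integral gives

$$\|[D(\alpha),\sqrt\tau]\|_2^2=2-2e^{-|\alpha|^2\tanh(\beta/4)}\le|\alpha|^2/2n.$$

The argument uses only finitely many polynomials in $U,U^\dagger,D(\pm s),D(\pm is)$, all with bounded coefficients. Each such polynomial $W$ obeys $\|[W,\sqrt\tau]\|_2=O(\epsilon)$, so $[W,\tau]$ is $O(\epsilon)$ in trace norm. The functional $\omega(W)=\mathrm{Tr}\,\tau W$ is therefore almost a trace:

$$\omega(WW')=\omega(W'W)+O(\epsilon). \tag{22}$$

All implied constants in this subsection are absolute.

*An almost additive logarithm.* For a unitary $u=1+X$ of this kind, define

$$f(u)=\omega\big((X^\dagger X)^2\big),\qquad\Lambda(u)=\omega\big(X-\tfrac12X^2+\tfrac13X^3\big).$$

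Let $v=1+Y$ be another such unitary. Any word of length four to eight in $X,Y$ and their adjoints has $|\omega(\text{word})|\le C[f(u)+f(v)+\epsilon]$. To see this, write the word as $X_1X_2WX_3X_4$ with $\|W\|\le16$ and apply the Cauchy–Schwarz inequality. The two resulting factors are bounded as in

$$\omega(X_4^\dagger X_3^\dagger X_3X_4)=\omega(X_3^\dagger X_3X_4X_4^\dagger)+O(\epsilon)\le f(u)+f(v)+O(\epsilon).$$

The last step uses the Cauchy–Schwarz inequality again and the normality of $X$ and $Y$.

Now insert $uv-1=X+Y+XY$ into $f$ and $\Lambda$. The mixed terms of degrees two and three in $\Lambda$ cancel under cyclic permutations, and the other mixed terms have degree at least four. Hence

$$\begin{aligned}f(uv)&\le C[f(u)+f(v)+\epsilon],\\ \Lambda(uv)&=\Lambda(u)+\Lambda(v)+O\big(f(u)+f(v)+\epsilon\big).\end{aligned} \tag{23}$$

By Eq. (22), conjugation by a displacement changes $f$ and $\Lambda$ only by $O(\epsilon)$.

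*The phase around a small square.* Displacing mode $a$ by $\alpha$ and mode $b$ by $-\alpha$ acts on the coefficient matrix as

$$T_\alpha\Psi=D(\alpha)\Psi D(\alpha^*).$$

Thus $T_s$ and $T_{is}$ represent $e^{-2isp_-}$ and $e^{2isx_-}$, and $T_sT_{is}=e^{-4is^2}T_{is}T_s$. Apply this relation to $U$. In terms of the unitaries $u_\alpha=(T_\alpha U)U^\dagger$, it reads

$$D(s)u_{is}D(s)^\dagger\,u_s=e^{-4is^2}D(is)u_sD(is)^\dagger\,u_{is}.$$

We evaluate $\Lambda$ on both sides using Eq. (23). The terms $\Lambda(u_s)+\Lambda(u_{is})$ cancel. The scalar factor has $\Lambda=-4is^2+O(s^8)$ and $f=O(s^8)$. For $s$ below an absolute constant $s_1$ the terms $O(s^8)$ can be absorbed, leaving

$$s^2\le C[f(u_s)+f(u_{is})+\epsilon]. \tag{24}$$

*Relation to the dark mode.* For $\alpha=s$ or $is$, put $X=u_\alpha-1$, $Y=u_{-\alpha}-1$ and $B=(T_\alpha+T_{-\alpha}-2)U$. Unitarity gives $X^\dagger X=-(X+X^\dagger)$, and similarly for $Y$. Therefore

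$$X^\dagger X+Y^\dagger Y=-(BU^\dagger+UB^\dagger).$$

Square this identity and apply $\omega$. The cross terms on the left equal the nonnegative quantity $2\omega(YX^\dagger XY^\dagger)$ up to $O(\epsilon)$. Consequently,

$$f(u_\alpha)\le4\,\omega(B^\dagger B)+O(\epsilon).$$

By Eq. (21) and the commutator bound for displacements, $B\sqrt\tau$ differs from $(T_\alpha+T_{-\alpha}-2)\Psi$ by $O(\epsilon)$ in Hilbert–Schmidt norm. The squared norm of the latter is $16\langle\sin^4sp_-\rangle$ for $\alpha=s$ and $16\langle\sin^4sx_-\rangle$ for $\alpha=is$. Substitution in Eq. (24) proves Eq. (20).

*Summation over scales.* Equation (20) extends to mixed states, with $\epsilon=\sqrt{g(n)-E_F}+n^{-1/2}$. Suppose that $\epsilon<s_1^2$. Divide by $s^3$ and integrate from $\sqrt\epsilon$ to $s_1$. Since $\int_0^\infty s^{-3}\sin^4(sx)\,ds=Cx^2$ and $\langle x_-^2+p_-^2\rangle\le2\mu+1$, we get

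$$\ln(s_1/\sqrt\epsilon)\le C(1+\mu).$$

This is also true, trivially, when $\epsilon\ge s_1^2$. Thus $\sqrt\Delta+n^{-1/2}\ge e^{-C(1+\mu)}$. For $V\ge\frac12$, Eq. (7) gives $n^{-1/2}\le C\Delta^{1/4}$, and the lower bound in Eq. (8) follows.

### B. Grid states

For the upper bounds we may assume that $n$ exceeds an absolute constant, since otherwise they follow from $\Delta\le g(n)$.

Let $\ell=\sqrt{2\pi}$, and let $\chi$ be the comb with a Dirac peak of weight $\sqrt{\ell/2}$ at every integer multiple of $\ell$. Let $\varphi$ be a normalized Schwartz function with mean photon number at most $\mu$. We put the comb in the bright mode and $\varphi$ in the dark mode:

$$|\psi\rangle\propto e^{-t(N_a+N_b)/2}\,|\chi\rangle_+|\varphi\rangle_-,\qquad t>0. \tag{25}$$

*Normalization and energy.* Define $F(t)=\langle\chi|e^{-tN}|\chi\rangle$. Mehler's formula gives

$$F(t)=\frac1{\sqrt{2(1-e^{-2t})}}\sum_{m,m'}e^{-\frac\pi2\left[(m+m')^2\tanh\frac t2+(m-m')^2\coth\frac t2\right]}.$$

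Keeping only $m=m'$ and using Poisson summation shows that $F(t)\ge1/(2t)$. Summing independently over $m+m'$ and $m-m'$ shows that $F(t)\le C/t$ for $t\le1$.

The bright mode contains $-F'(t)/F(t)$ photons. This number is continuous in $t$ and diverges as $t\to0$. By convexity of $\ln F$, it is at most $(2/t)\ln[F(t/2)/F(t)]\le C/t$ for $t\le1$. The dark mode contains at most $\mu\le n$ photons, because the damping factor only lowers its mean.

We can therefore choose $t\le C/n$ so that the total photon number is $2n$. The visibility is then at least $1-\mu/n$. Since the comb is even, $\langle a_+\rangle=0$, and so $n_a=n_b=n$.

Let $\tau'$ now denote the thermal state proportional to $e^{-2tN}$, with mean $n'$. In the position representation, the coefficient matrix of the state (25) is

$$\Psi=\mathcal N^{-1/2}\tau'^{1/4}M\tau'^{1/4},\qquad(M\zeta)(x)=\sqrt\ell\sum_m\varphi(\sqrt2x-m\ell)\,\zeta(\sqrt2m\ell-x).$$

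By Jensen's inequality, the normalization satisfies

$$\mathcal N=(1-e^{-2t})F(t)\langle\varphi|e^{-tN}|\varphi\rangle\ge e^{-t(1+\mu)}. \tag{26}$$

*Entanglement.* Introduce the Zak transform

$$Z(u,v)=\sqrt\ell\sum_m\varphi(u-m\ell)e^{im\ell v}.$$

The function $h=|Z|^2$ is smooth and has period $\ell$ in both variables. Its average over a cell is $\overline h=1$. Direct multiplication gives

$$(MM^\dagger\zeta)(x)=\ell\sum_{m,k}\varphi(\sqrt2x-m\ell)\,\varphi^*(\sqrt2x-m\ell+k\ell)\,\zeta(x+\sqrt2k\ell).$$

In other words, $A=MM^\dagger=h(\sqrt2x,\sqrt2p)$. This is a bounded function of the commuting unitaries $e^{i\sqrt2\ell x}$ and $e^{i\sqrt2\ell p}$.

We use the standard bound of the relative entropy by the sandwiched Rényi divergence of order two [19],

$$S(\rho\|\sigma)\le\ln\mathrm{Tr}\big(\sigma^{-1/4}\rho\,\sigma^{-1/4}\big)^2.$$

Since $g(n)\le2tn-\ln(1-e^{-2t})$ for every $t>0$, it follows that

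$$g(n)-E\le S(\Psi^\dagger\Psi\|\tau')\le\ln\frac{\mathrm{Tr}\sqrt{\tau'}A\sqrt{\tau'}A}{\mathcal N^2}\le\ln\mathrm{Tr}\,\tau'A^2+2t(1+\mu).$$

Every Fourier coefficient of $h^2$ has modulus at most $\overline{h^2}$, and

$$\mathrm{Tr}\,\tau'e^{i\sqrt2\ell(jx+kp)}=e^{-\pi(2n'+1)(j^2+k^2)}.$$

Thus $\mathrm{Tr}\,\tau'A^2\le(1+Ct)\,\overline{h^2}$, and we arrive at

$$\Delta(n,1-\mu/n)\le\ln\overline{h^2}+C(1+\mu)/n. \tag{27}$$

*Vacuum in the dark mode.* If $\varphi$ is the vacuum, the Fourier coefficients of $h$ have moduli $e^{-\pi(j^2+k^2)/2}$. Hence

$$\overline{h^2}=\Big(\sum_{j\in\mathbb Z}e^{-\pi j^2}\Big)^2=1.1803\ldots,$$

the familiar Abrikosov ratio of the square lattice [20]. Its logarithm is below $0.166$, which proves Eq. (9).

*A vortex in the dark mode.* The Zak transform $Z_0$ of the vacuum is a Gaussian times a theta function of $u+iv$. It has one simple zero in each cell. For $0<\xi\le\frac12$, we flatten its modulus outside a core of radius about $\xi$:

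$$Z_\xi=Z_0\big/\sqrt{|Z_0|^2+\xi^2}. \tag{28}$$

This function is smooth and has the quasiperiodicity of $Z_0$. It is therefore the Zak transform of a Schwartz function [14], which we normalize and take as $\varphi$.

At distance $r$ from the zero, $1-|Z_\xi|^2\le C\xi^2/(r^2+\xi^2)$. This quantity has cell average $O(\xi^2\ln\xi^{-1})$ and mean square $O(\xi^2)$. After normalization, $\overline{h^2}=1+O(\xi^2)$.

Under the Zak transform, $p$ becomes $-i\partial_u$ and $x$ becomes $u+i\partial_v$. Their second moments receive three contributions from a cell.

- The phase of $Z_\xi$ has a gradient of magnitude $1/r+O(1)$. It contributes $2\pi\ln\xi^{-1}+O(1)$ to $\int|\nabla Z_\xi|^2$.
- The modulus contributes at most $C\int\xi^4(r^2+\xi^2)^{-3}d^2r=O(1)$.
- The terms containing $u$ contribute $O(1)$, because $|Z_\xi|\le1$ and $|\nabla Z_\xi|\le C/r$.

The cell has area $2\pi$, so $\varphi$ contains $\frac12\ln\xi^{-1}+O(1)$ photons. For large $\mu$ we may therefore take $\xi=Ce^{-2\mu}$ in Eq. (27). This gives the upper bound in Eq. (8). For bounded $\mu$ that bound follows from Eq. (9).

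Since $\Delta$ is nondecreasing in $V$, the upper bound remains valid when $\mu$ is replaced by $\min(\mu,\sqrt n)$. Combining the two sides of Eq. (8), we conclude that for any visibilities $V_n$, as $n\to\infty$,

$$\Delta(n,V_n)\to0\quad\Longleftrightarrow\quad n(1-V_n)\to\infty. \tag{29}$$

## VI. Experimental considerations

Both $n$ and $V$ are obtained from intensity measurements. The linearized steady states of the cavity of Ref. [2] are Gaussian. Equation (12) thus applies to the fluctuations of any two of its modes, for all couplings and for thermal or squeezed reservoirs. The bound stays positive at $|\gamma|=1$. Coherence alone therefore cannot force two modes to be separable, and the absence of polariton entanglement found in Ref. [2] depends on the particular coupling.

Exceeding Eq. (12) requires a state that is not a mixture of Gaussian states, but it does not require many photons. The state (16) with $L=2$ has $V=(n+\frac12)/(2n)$. At $n=10$ this is $0.525$, and the loss is about $1.1\times10^{-3}$. Equation (5) gives about $0.14$ for the best Gaussian state with the same $n$ and $V$. The lower bounds apply to states with any amount of noise, but we have not analyzed how the states (16), (19) and (25) withstand photon loss.

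## VII. Summary

First-order coherence always lowers the largest entanglement available to two bosonic modes of given energy, as the examples of Ref. [2] suggested. The size of the loss depends strongly on whether the state is Gaussian.

| Regime | Gaussian states | Arbitrary states |
|---|---|---|
| $V\to0$, any $n$ | $\dfrac{\beta n(2n+1)}{4(n+1)}V^2$ | $\dfrac{\beta n}{4(n+1)(2n+1)}V^2$ |
| Fixed $0<V<1$, $n\to\infty$ | $-\frac12\ln(1-V^2)$ | of order $n^{-2}$ |
| Fixed $\mu$, $n\to\infty$ | $\frac12\ln n+O(1)$ | between $e^{-C(1+\mu)}$ and $Ce^{-4\mu}$ |
| $V=1$, $n\to\infty$ | $\frac12\ln n+O(1)$ | between $c$ and $0.166$ ($0.24$ ebit) |

The coefficient at the onset of coherence and the threshold (29) are exact. We have not determined the optimal constants for arbitrary states in the other regimes. In particular, it remains open whether the exponent $4$ is optimal and what the limiting loss is at perfect visibility.
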